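# Short proofs of the zero-capacity estimates in Besov spaces, and sharpness of Nikolski's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov, Hartz, Kayumov and Zarouf obtained upper and lower bounds for the zero capacity of $N$ points in the Besov spaces $\mathcal B^0_{p,q}$. Their lower bounds rest on Besov duality and on estimates for a particular Blaschke product. We prove the same bounds, for the same points and all exponents at once, by averaging over roots of unity and integrating along a radius. We also prove their three upper bounds in a single computation. Finally, Cauchy's formula on a spiral gives a new sequence for which the $\log\log N$ loss at $p=\infty$ disappears. This shows that Nikolski's bound $(\log N)^{1/q}$ is sharp for $\mathcal B^0_{\infty,q}$.

## 1. Introduction

Let $1\le p,q\le\infty$, with the convention $1/\infty=0$. For $g$ holomorphic in the unit disc $\mathbb D$, let $M_p(r,g)$ be the $L^p$ norm of $\zeta\mapsto g(r\zeta)$ with respect to normalized arc length on the unit circle. Put $d\mu(r)=dr/(1-r)$ on $[0,1)$. The norm of the Besov space $\mathcal B^0_{p,q}$ is $|f(0)|+[f]_{p,q}$, where
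$$
[f]_{p,q}=\big\|(1-r)M_p(r,f')\big\|_{L^q(\mu)} .
$$

Let $\sigma=(\lambda_1,\dots,\lambda_N)$ be a sequence in $\mathbb D\setminus\{0\}$. Call a holomorphic function $f$ on $\mathbb D$ *admissible* if $f(0)=1$ and $f$ vanishes on $\sigma$, counting multiplicities. Nikolski's zero capacity [6] and its normalized version are
$$
\operatorname{cap}_{p,q}(\sigma)=\inf_{f\text{ admissible}}\big(1+[f]_{p,q}\big),
\qquad
\kappa_{p,q}(\sigma)=\operatorname{cap}_{p,q}(\sigma)\prod_{j=1}^N|\lambda_j| .
$$
Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $p$ and $q$.

### Previously known results

Nikolski [6, Theorem 3.26] proved that $\kappa_{p,q}(\sigma)\lesssim(\log N)^{1/q}$ and left the sharpness of this bound open. To my knowledge, the best results since then are those of Baranov, Hartz, Kayumov and Zarouf [2]. Their main estimates are the following two theorems, stated here with the explicit constants that our proofs give.

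**Theorem A** ([2, Theorems 2 and 4]). *Let $n\ge2$ and $a=1-1/n$. Let $\sigma^\star$ consist of the $N=2^{n+1}-2$ solutions of the equations $z^{2^k}=a$, $k=1,\dots,n$. For all $1\le p,q\le\infty$,*
$$
\kappa_{p,q}(\sigma^\star)\ge\frac{n^{1/q}}{128\,A},
\qquad\text{where}\quad
A=\int_0^{1-1/(2n)}\frac{dt}{(1-t)^{1+1/p}} .
$$
*In particular,*
$$
\kappa_{p,q}(\sigma^\star)\gtrsim(\log N)^{1/q-1/p}\quad(p<\infty),
\qquad
\kappa_{\infty,q}(\sigma^\star)\gtrsim\frac{(\log N)^{1/q}}{\log\log N}.
$$

**Theorem B** ([2, Theorem 3]). *Let $v=\max(2,p,q)$. Every sequence $\sigma$ of $N\ge2$ points of $\mathbb D\setminus\{0\}$ satisfies*
$$
\kappa_{p,q}(\sigma)\le 8+4(\log N)^{1/q-1/v}.
$$

The cases $v=2$, $v=q$ and $v=p$ are Regions I, II and III of [2]. Together, the two theorems give $\kappa_{p,q}(\sigma^\star)\asymp(\log N)^{1/q-1/p}$ for $q\le p$ and $2\le p<\infty$, which is the last assertion of [2, Theorem 4].

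The only earlier proof of Theorem A that I know is the one in [2]. It first establishes a duality inequality, using Green's formula, a fractional differentiation identity and an approximation argument. It then estimates the dual Besov seminorm of the Blaschke product with zeros $\sigma^\star$. That step treats several ranges of exponents separately. It uses a double sum, the Forelli–Rudin estimates and a three-way splitting of dyadic sums.

### What is new

The first contribution is a direct proof of Theorem A (Section 2). It uses neither duality nor Blaschke products, and one argument covers all $p$ and $q$.

The second is a stronger endpoint theorem, with an equally short proof (Section 3).

**Theorem C.** *For $N\ge8$, let $\sigma^\circ$ consist of the points*
$$
\lambda_j=\Big(1-\frac1{j\log N}\Big)\exp\Big(2\pi i\,\frac{\log j}{\log N}\Big),
\qquad j=1,\dots,N.
$$
*Then, for all $1\le q\le\infty$,*
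$$
\kappa_{\infty,q}(\sigma^\circ)\ge\frac{(\log N)^{1/q}}{144}.
$$

Thus Nikolski's bound is sharp for $p=\infty$, the case left open in [2]. In particular, the exact order for the Besov algebra $\mathcal B^0_{\infty,1}$ is $\log N$.

Section 4 proves Theorem B. Its ingredients are known, and the simplification there is that one test function handles all three regions. No result of [2] or [6] is used in any of the proofs.

### Two elementary inequalities

Since $\mu([0,R])=\log\frac1{1-R}$, Hölder's inequality gives
$$
\int_0^R M_p(r,f')\,dr\le[f]_{p,q}\Big(\log\frac1{1-R}\Big)^{1-1/q},
\qquad 0<R<1. \tag{1}
$$
By convexity of $4^{-x}$,
$$
1-x\ge4^{-x},\qquad 0\le x\le\tfrac12. \tag{2}
$$
In particular, $(1-1/n)^n\ge1/4$ for $n\ge2$.

## 2. Proof of Theorem A

Let $f(z)=\sum_j c_jz^j$ be admissible for $\sigma^\star$. Note that $\sqrt a\le1-1/(2n)$. Define
$$
W(s)=\begin{cases}s(1-s)^{-1/p},&0\le s\le\sqrt a,\\[2pt] 0,&\sqrt a<s<1.\end{cases}
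$$

**Step 1: one polygon of zeros.** Fix $m=2^k$ with $1\le k\le n$, and put $F(w)=\sum_j c_{jm}w^j$. Then
$$
F(z^m)=\frac1m\sum_{\omega^m=1}f(\omega z).
$$
So $F$ is holomorphic in $\mathbb D$, with $F(0)=1$ and $F(a)=0$. Differentiate this identity and take $L^p$ norms on $|z|=r$. Since $\zeta\mapsto\zeta^m$ preserves normalized arc length, the triangle inequality gives
$$
mr^{m-1}M_p(r^m,F')\le M_p(r,f'). \tag{3}
$$

For $0<s<1$, Poisson's formula expresses $F'(s^2)$ as an average of $F'$ over the circle $|w|=s$, with density at most $\frac{1+s}{1-s}\le\frac2{1-s}$. By Hölder's inequality,
$$
|F'(s^2)|\le2(1-s)^{-1/p}M_p(s,F'). \tag{4}
$$
Using (4), and then (3) with $s=r^m$, we obtain
$$
\begin{aligned}
1=|F(a)-F(0)|
&\le\int_0^{\sqrt a}2s\,|F'(s^2)|\,ds\\
&\le4\int_0^1W(s)M_p(s,F')\,ds
\le4\int_0^1W(r^m)M_p(r,f')\,dr .
\end{aligned} \tag{5}
$$
The last integrand vanishes for $r>R:=1-4^{-n}$, because then
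$$
r^m>1-m4^{-n}\ge1-2^{-n}\ge1-\tfrac1{2n}\ge\sqrt a.
$$

**Step 2: sum over the polygons.** If $s^2\le t\le s$, then $1-t\le2(1-s)$. Hence, for $s\le\sqrt a$,
$$
W(s)=\frac{s-s^2}{(1-s)^{1+1/p}}\le4\int_{s^2}^{s}\frac{dt}{(1-t)^{1+1/p}} .
$$
As $s$ runs through $r^2,r^4,r^8,\dots$, the intervals $(s^2,s]$ are disjoint. Only those contained in $[0,\sqrt a]$ contribute, so
$$
\sum_{k=1}^nW(r^{2^k})\le4A,\qquad 0\le r<1.
$$
Now sum (5) over $k=1,\dots,n$ and apply (1), with $\log\frac1{1-R}=n\log4\le2n$. This gives
$$
n\le16A\int_0^RM_p(r,f')\,dr\le32A\,n^{1-1/q}\,[f]_{p,q}.
$$
Since $\prod_{\lambda\in\sigma^\star}|\lambda|=a^n\ge1/4$, we conclude that $\kappa_{p,q}(\sigma^\star)\ge n^{1/q}/(128A)$.

The remaining assertions follow because $n\asymp\log N$, while $A\le p(2n)^{1/p}$ for $p<\infty$ and $A=\log(2n)$ for $p=\infty$. ∎

## 3. Proof of Theorem C

Put $L=\log N\ge2$. For $1\le t\le N$, let
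$$
r(t)=1-\frac1{Lt},\qquad \gamma(t)=r(t)\,e^{2\pi i(\log t)/L}.
$$
Then $\gamma(j)=\lambda_j$. The spiral $\gamma$ makes one turn, from $r(1)$ to $r(N)$. Followed by the real segment $S$ from $r(N)$ back to $r(1)$, it forms a closed curve in $\mathbb D$ with winding number $1$ about $0$.

Since $\frac12\le r(t)<1$ and $r'(t)=1/(Lt^2)$,
$$
|\gamma'(t)|\le\Big|\frac{\gamma'(t)}{\gamma(t)}\Big|
=\Big|\frac{r'(t)}{r(t)}+\frac{2\pi i}{Lt}\Big|
\le\frac{\sqrt{4+4\pi^2}}{Lt}\le\frac7{Lt}. \tag{6}
$$

Let $f$ be admissible for $\sigma^\circ$, and write
$$
M(x)=M_\infty(x,f'),\qquad V=\int_0^{r(N)}M(x)\,dx.
$$
Let $1\le j<N$ and $j\le t\le j+1$. Integrating $f'$ along the spiral from the zero $\gamma(j)$, and using (6) twice, we get
$$
\Big|f(\gamma(t))\frac{\gamma'(t)}{\gamma(t)}\Big|
\le\frac7{Lt}\int_j^tM(r(u))\,\frac{7\,du}{Lu}
\le\frac{49}L\int_j^{j+1}M(r(u))\,r'(u)\,du .
$$
The last inequality uses $u\le t$. Integrating over $t\in[j,j+1]$ and summing over $j$ gives
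$$
\int_\gamma\Big|\frac{f(z)}z\Big|\,|dz|\le\frac{49V}L .
$$

The segment $S$ has length less than $1/L$. On it we have $|z|\ge\frac12$, and $|f|\le V$ because $f(r(1))=0$. Cauchy's formula therefore yields
$$
2\pi=\Big|\int_{\gamma+S}\frac{f(z)}z\,dz\Big|\le\frac{49V}L+\frac{2V}L .
$$
Thus $V\ge L/9$. By (1), with $\log\frac1{1-r(N)}=\log(LN)\le2L$, it follows that
$$
[f]_{\infty,q}\ge L^{1/q}/18 .
$$

Finally, $\sum_{j=1}^N\frac1{Lj}\le\frac{1+L}L\le\frac32$. So (2) gives $\prod_j|\lambda_j|\ge4^{-3/2}=1/8$, and the theorem follows. ∎

## 4. Proof of Theorem B

We use Nikolski's test function [6], which [2] uses only for $p=\infty$. We combine it with the Parseval–Hölder argument that [3] and [2] apply to undilated Blaschke products.

Put $\rho=1-1/N$. Let $B$ be the Blaschke product with zeros $\rho\lambda_1,\dots,\rho\lambda_N$, and let $g(z)=B(\rho z)=\sum_k b_kz^k$. Then $g/g(0)$ is admissible for $\sigma$, and
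$$
1\ge|g(0)|=\rho^N\prod_j|\lambda_j|\ge\tfrac14\prod_j|\lambda_j| .
$$
Set $h(r)=(1-r)M_v(r,g')$. Since $p\le v$,
$$
\kappa_{p,q}(\sigma)\le4\big(1+[g]_{p,q}\big)\le4\big(1+\|h\|_{L^q(\mu)}\big). \tag{7}
$$

The function $g$ is holomorphic and bounded by $1$ in the disc $|z|<1+1/N$. Cauchy's estimate gives
$$
|g'(z)|\le\min\Big(N,\frac1{1-|z|}\Big),\qquad z\in\mathbb D. \tag{8}
$$
We claim that $\|h\|_{L^v(\mu)}\le1$. For $v=\infty$ this is immediate from (8). For $2\le v<\infty$, (8) and Parseval's identity give
$$
\int_0^1h^v\,d\mu\le\int_0^1(1-r)M_2(r,g')^2\,dr
=\sum_{k\ge1}\frac{k}{4k-2}\,|b_k|^2\le1 .
$$

Since $q\le v$ and $\mu([0,\rho])=\log N$, Hölder's inequality bounds the $L^q(\mu)$ norm of $h$ on $[0,\rho]$ by $(\log N)^{1/q-1/v}$. On $[\rho,1)$, (8) gives $h(r)\le N(1-r)$, and the $L^q(\mu)$ norm of this function on $[\rho,1)$ is at most $1$. Inserting these two bounds in (7) proves the theorem. ∎

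## 5. The exact order of growth

**Corollary.** *If $\max(p,q)\ge2$, then for all $N\ge8$,*
$$
\sup_{\sigma\in(\mathbb D\setminus\{0\})^N}\kappa_{p,q}(\sigma)\asymp(\log N)^{\max(0,\;1/q-1/p)} .
$$

*Proof.* The upper bound is Theorem B. For the lower bound there are three cases.

- If $q\ge p$, take all $N$ points equal to $1-1/N$ and use $\operatorname{cap}_{p,q}\ge1$.
- If $q<p=\infty$, use Theorem C.
- If $q<p<\infty$, use Theorem A with the largest $n$ such that $2^{n+1}-2\le N$, and extend $\sigma^\star$ to length $N$ with copies of $1-1/N$. The added points do not decrease the capacity, and their product is at least $1/4$. ∎

The corollary is new for $q<p=\infty$; the other cases are due to [2]. This note does not determine the exact order when both $p$ and $q$ are less than $2$. Nor does it revisit the separate qualitative result [2, Theorem 5], which shows that the supremum is unbounded in $N$ for $p=q<2$.

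**Further credits.** The sequence $\sigma^\star$ is the construction of [2]. Averaging over roots of unity is classical; see [1] for a recent use on polygonal zero sets in spaces with $\ell^p$ Taylor coefficients. Placing zeros at bounded hyperbolic spacing along a contour, as $\sigma^\circ$ does, is a familiar device from the corona construction [4, Chapter VIII]. The analogous capacity problem for the Wiener algebra is Schäffer's problem, whose exact asymptotics were recently obtained by duality in [5].
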